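\documentclass[twocolumn,aps,pre]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\smax}{s_{\rm max}}
\newcommand{\sroot}{s^{\rm root}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Universality of Quadratic Cluster Scaling at Discontinuous
Percolation Transitions in Hyperbolic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the largest cluster, of mean size $N^{\Psi(p)+o(1)}$, becomes
extensive in bond percolation on hierarchical small-world networks. From three
solvable examples, Singh and Boettcher suggested that $1-\Psi$ always vanishes
quadratically when the transition is discontinuous. We prove this statement and
its converse for networks built from any finite generator, with any number of
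end-sites, under two geometric conditions and with no assumption on the
renormalization group flow. At a threshold $0<p_c<1$, the order parameter jumps
if and only if $1-\Psi\sim A(p_c-p)^2$ with $A>0$. Otherwise $1-\Psi$ is at
least linear in $p_c-p$, so exponents between one and two, or above two, never
occur. Above every jump, the order parameter rises as
$(p-p_c)\ln[1/(p-p_c)]$, up to bounded factors. For the Hanoi networks we
correct the published amplitudes $A$ and prove a conjectured exact formula for
$\Psi$ at small $p$.
\end{abstract}
\maketitle

\section{Introduction}

Hierarchical networks with small-world bonds are among the few systems in which
ordinary percolation has a discontinuous transition~\cite{BSZ}. Below the
threshold $p_c$ their largest cluster already diverges with the number of sites
$N$, with an exponent
\begin{equation}
\Psi(p)=\limsup_{N\to\infty}\frac{\ln\langle\smax\rangle}{\ln N}
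\end{equation}
that depends on the bond probability $p$. At $p_c$ the order parameter
$P_\infty=\lim\langle\smax\rangle/N$ jumps to a positive value. Singh and
Boettcher~\cite{SB} applied the renormalization group (RG) to the networks MK1,
HN5, and HNNP and found in each case
\begin{equation}
1-\Psi(p)\sim A\,(p_c-p)^2,\qquad p\nearrow p_c .
\label{eq:quad}
\end{equation}
They proposed that this law might hold for all hierarchical networks with a
discontinuous transition.

The closest general result is due to Nogawa~\cite{Nogawa}, following
Ref.~\cite{NH}. He models the RG flow by a differential equation in one
variable, expands $1-\Psi$ in that variable, and obtains the order parameter by
summing the loss of mass over generations. A transcritical bifurcation together
with a second-order loss then gives a jump, followed by a logarithmically
divergent slope. He gives a sufficient condition for the first-order loss to
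vanish and leaves a necessary condition open. Kryven, Ziff, and
Bianconi~\cite{KZB} found Eq.~\eqref{eq:quad} and the logarithm for planar
networks of glued polygons, and branching versions are treated in
Ref.~\cite{BKZ}. Recent rigorous work~\cite{ABMT,Neroli} concerns hierarchical
lattices without small-world bonds. These results do not decide whether a jump
\emph{forces} Eq.~\eqref{eq:quad}. The amplitude might vanish in a well-connected
network, and a flow in many variables may have several marginal directions or a
degenerate bifurcation.

Here we prove that a jump is equivalent to Eq.~\eqref{eq:quad}, without any
hypothesis on the bifurcation. We retain the idea of summing losses over
generations~\cite{Nogawa} and add two ingredients. A cut argument shows that the
loss is never of higher than second order. The monotonicity of percolation then
leaves only two possibilities for the flow. Our results concern the true largest
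cluster, whereas the RG follows only clusters attached to the end-sites.

Section~\ref{sec:networks} defines the networks and states the results.
Section~\ref{sec:RG} sets up the cluster renormalization, and
Sec.~\ref{sec:scaling} derives the classification. We apply it to the Hanoi
networks in Sec.~\ref{sec:Hanoi} and conclude in Sec.~\ref{sec:conclusions}.
Three technical proofs are given in the Appendix.

\section{Hierarchical Small-World Networks\label{sec:networks}}

A \emph{generator} $\Gamma$ has $k\ge2$ ordered \emph{end-sites}, $v\ge1$
further sites, a finite set of small-world bonds, and $b\ge2$ \emph{slots}. Each
slot is an ordered $k$-tuple of distinct sites. Let $G_0$ be a connected graph
on $k$ end-sites. We obtain $G_{n+1}$ by gluing a copy of $G_n$, along its
end-sites, into each slot of $\Gamma$. Thus $G_n$ has
$N=N_n=k+v(b^n-1)/(b-1)$ sites. The copies of $G_j$ in $G_n$ are the
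\emph{blocks} of level $j$. Iterating the substitution gives generators
$\Gamma_L$, with $b^L$ slots, that turn $G_n$ into $G_{n+L}$. Every bond is open
independently with probability $p=1-q$, and $p_c=\inf\{p:P_\infty(p)>0\}$.

The \emph{state} of a block is the partition of its end-sites induced by open
paths inside it. The state with one part is \emph{intact}, all others are
\emph{defects}, and the one with $k$ parts is \emph{shattered}. Let $\delta_n$
be the probability that $G_n$ is not intact. A slot or block is \emph{detached}
if none of its sites is connected to an end-site of the whole network. This
event does not depend on its own state. A set of sites \emph{splits} a slot if
it contains some, but not all, of the sites of that slot. We assume:
\begin{itemize}
\item[(H1)] The backbone is connected: every nonempty proper subset of the sites
of $\Gamma$ splits a slot.
\item[(H2)] For every defect $\sigma$ there is an $L$ such that, when all slots
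of $\Gamma_L$ are in state $\sigma$ and all its bonds are closed, either the
end-sites are all connected or some slot is detached.
\end{itemize}
Condition (H1) passes to every $\Gamma_L$. For $k=2$, (H2) only says that some
slot of some $\Gamma_L$ contains no end-site, and $p_c=0$ if this fails. The
class contains MK1, which has two slots in series and a bond between the
end-sites, as well as HN5 and HNNP. No planarity or symmetry is required.

Below, $c$ and $C$ are positive constants that may change from line to line.
They are uniform for $p$ near $p_c$. We write $f\asymp g$ if $cg\le f\le Cg$,
and $f\sim g$ if $f/g\to1$. Throughout, $\epsilon=|p-p_c|$.

\begin{theorem}\label{th:main}
Assume (H1), (H2), and $0<p_c<1$. Then $P_\infty$ exists and is
right-continuous, and exactly one of the following holds as $p\nearrow p_c$.
\begin{itemize}
\item[(I)] $P_\infty(p_c)>0$, and $1-\Psi\sim A\epsilon^2$ with $A>0$.
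\item[(II)] $P_\infty(p_c)=0$, and $1-\Psi\sim A\epsilon^\theta$ with $A>0$ and
a rational exponent $0<\theta\le1$.
\item[(III)] $P_\infty(p_c)=0$, and $\Psi(p)\le\Psi(p_c)<1$.
\end{itemize}
\end{theorem}

The discontinuous transitions also share their behavior at and above $p_c$.

\begin{theorem}\label{th:above}
In case (I), $\delta_n(p_c)\asymp1/\ln N$. At $p_c$, the mean fraction of sites
in clusters of more than $s$ sites, excluding the largest cluster, is
$\asymp1/\ln s$ for large $s$, after $N\to\infty$. Moreover,
\begin{equation}
P_\infty(p)-P_\infty(p_c)\asymp\epsilon\ln(1/\epsilon),\qquad p\searrow p_c .
\label{eq:log}
\end{equation}
\end{theorem}

Equation~\eqref{eq:log} replaces the linear fit of Ref.~\cite{SB}. It shows that
the logarithm found in Refs.~\cite{Nogawa,KZB} accompanies every jump.

\section{Cluster Renormalization in Bond Percolation\label{sec:RG}}

\subsection{Monotonicity of the RG Flow}

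Let $u_n$ be the column vector of the defect probabilities of $G_n$, so that
$\delta_n=|u_n|$ in the $\ell^1$ norm. It obeys a polynomial recursion
$u_{n+1}=F_p(u_n)$. By (H1), intact slots produce an intact block. Hence
$F_p(0)=0$ and $\delta_{n+1}\le b\delta_n$.

A \emph{down-set} is a set $D$ of defects that is closed under refinement. Write
$u\preceq u'$ if $u(D)\le u'(D)$ for every down-set. Let $\cK$ be the closed
cone of row vectors generated by the indicators of down-sets. It contains
$\one=(1,\dots,1)$. Refining the state of a slot can only refine the output.
Changing the law of one slot at a time therefore shows that $F_p$ preserves
$\preceq$. Every nonempty down-set contains the shattered state, so
$\ell u_n>0$ for all nonzero $\ell\in\cK$.

\begin{lemma}\label{lem:conv}
Suppose that $\liminf_n\delta_n(p_0)=0$, where $0<p_0<1$. For all $p$ near
$p_0$, $u_n$ converges to a fixed point $u_\infty(p)$ that is semialgebraic in
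$p$. Its norm satisfies $\delta_\infty(p)\to\delta_\infty(p_0)=0$ as $p\to p_0$.
\end{lemma}

\begin{proof}
If $|u|$ is below the probability that $G_0$ is shattered, then $u\preceq u_0$.
So there is an $m$ with $u_m,u_{m+1}\preceq u_0$ for all $p$ near $p_0$. Every
integer $\ge m^2$ is a sum of terms $m$ and $m+1$. Thus $u_{n'}\preceq u_n$
whenever $n'\ge n+m^2$, and each $u_n(D)$ converges to its infimum. In
particular, $\delta_\infty=\inf_n\delta_n$ is upper semicontinuous. The limit is
the greatest fixed point that is $\preceq u_0$, which is a semialgebraic
description~\cite{BCR}.
\end{proof}

\subsection{Size of the Largest Cluster}

Let $h_{j,n}$ be the probability that a uniformly chosen block of level $j$ is
not detached in $G_n$. To compute it, make that block intact and follow its
ancestors. At each level, record the state of the ancestor and mark the part
connected to the chosen block. If there is no such part, the process
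\emph{dies}. The slots occupied by the ancestors are independent and uniform, so
this is a Markov chain. Its transition matrix $Q(u_m,p)$ on the live states has
polynomial entries, and $bQ$ plays the role of the Jacobian in Ref.~\cite{SB}.

The chain starts from the intact marked state $*$, and no other state is more
likely to survive. With $\|\cdot\|$ the largest row sum, we have
\begin{equation}
h_{j,n}=\|Q(u_j,p)\cdots Q(u_{n-1},p)\|\le h_{j,m}h_{m,n}.
\label{eq:h}
\end{equation}
Let $\sroot_n$ count the sites of $G_n$, other than end-sites, that are
connected to an end-site, and put
\begin{equation}
P_n=b^{-n}\left[1+(b-1)\langle\sroot_n\rangle/v\right].
\end{equation}
The next lemma, proved in Appendix~\ref{app:largest}, relates these quantities
to the largest cluster. We denote the spectral radius by $\rho$.

\begin{lemma}\label{lem:largest}
Let $0<p<1$.

(a) $P_n$ decreases to a right-continuous limit $P(p)$, which is positive if and
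only if $h_{0,\infty}>0$. In probability, $\sroot_n/N\to P$, and the largest
cluster without an end-site has size $o(N)$.

(b) If $b^{n-j}h_{j,n}\le C\lambda^{n-j}$ for all $j\le n$, with $\lambda>1$,
then $\langle\smax\rangle=O(\lambda^n)$.

(c) If $u_n\to u_\infty$, then $\Psi$ is a true limit and
\begin{equation}
\Psi(p)=1+\log_b\rho\big(Q(u_\infty,p)\big).
\label{eq:Psi}
\end{equation}
\end{lemma}

\subsection{Location of the Transition\label{sub:location}}

Let $\cS$ be the set of $p\in(0,1)$ with $\delta_n(p)\to0$. The following lemma
is the only place where (H2) enters.

\begin{lemma}\label{lem:nospan}
If $p\notin\cS$, then $P(p)=0$ and $\Psi(p)<1$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:conv} gives $\liminf\delta_n>0$. Both alternatives in (H2)
persist when $L$ increases, so one $L$ serves for all defects. Call $\sigma$
\emph{cutting} if the second alternative holds.

Suppose that a subsequence of the state laws converges to a law $\pi$ with no
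weight on cutting defects. The Harris inequality~\cite{Grimmett} for the
decreasing events ``the state refines $\tau$'' passes to $\pi$. Hence the
support of $\pi$ has a finest element. That element is not cutting, so
$\Gamma_L$ is intact when its slots have law $\pi$. Then $\delta_{n+L}\to0$
along the subsequence, a contradiction.

For every large $n$, therefore, some cutting defect has $u_n(\sigma)\ge c$,
which gives $h_{n,n+L}\le1-c'$. Now use Eq.~\eqref{eq:h} and
Lemma~\ref{lem:largest}(a,b).
\end{proof}

For $p\in\cS$ the end-sites lie in one cluster with high probability. It follows
that $P_\infty=P$ for all $p$.

Since $p_c<1$, the set $\cS$ is not empty. There must then be an $L$ such that a
single defective slot never separates the end-sites of $\Gamma_L$ when all bonds
are open. Otherwise, shattering one suitable block of level $0$ would give
$\delta_L\ge c$ for all $L$. Replacing $\Gamma$ by $\Gamma_L$ only selects a
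subsequence of the $G_n$. This does not affect either theorem, because
$\langle\smax\rangle$ increases with $n$ and $\delta_{n+1}\le b\delta_n$. We may
thus assume the \emph{healing property}: opening all bonds of $\Gamma$ repairs
any single defect.

Expand
\begin{equation}
F_p(u)=M(p)u+B_p(u)+O(|u|^3),
\end{equation}
where $B_p$ is quadratic. The entry $M(p)_{\tau\sigma}$ is the probability of
the output $\tau$ when $\sigma$ is the only defect, summed over its $b$
positions. For $\ell\in\cK$ we have $\ell M(p)\in\cK$ and, uniformly for $p$ in
compact subsets of $(0,1)$,
\begin{align}
-\ell M'(p)&\ge c\,\ell M(p),\label{eq:russo}\\
\ell F_p(u)&\ge\ell M(p)u-C_\ell\,[\ell M(p)u]^2.\label{eq:bonf}
\end{align}
Here $c$ does not depend on $\ell$, and vector inequalities are componentwise.

It suffices to check both bounds for the indicator of a down-set $D$. With one
given defect, the event that the output lies in $D$ is decreasing and excludes
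the all-open configuration. It is either empty or has a pivotal bond with
probability at least $c$. Russo's formula~\cite{Grimmett} gives
Eq.~\eqref{eq:russo}. Next, let $\mathcal E_j$ be the event that the output lies
in $D$ after all slots except $j$ are made intact. The probabilities of these
events sum to $\ell M(p)u$. Given the bonds, the events are independent and each
has probability at most $C\ell M(p)u$. Bonferroni's inequality for their union
gives Eq.~\eqref{eq:bonf}.

Integrating and iterating Eq.~\eqref{eq:russo} yields, for $p<p'$,
\begin{equation}
\one M(p)^n\ge e^{cn(p'-p)}\,\one M(p')^n .
\label{eq:growth}
\end{equation}
By the Perron--Frobenius theorem for cones~\cite{BP}, $M(p)$ has a left
eigenvector $\ell\in\cK$ with eigenvalue $\rho(M(p))$. If $p\in\cS$, then
$0<\ell u_n\to0$, and Eq.~\eqref{eq:bonf} forces $\rho(M(p))\le1$. For $p'>p$,
Eq.~\eqref{eq:growth} gives $\rho(M(p'))<1$. Thus $\delta_n(p')$ decays
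exponentially and $h_{0,\infty}\ge\prod_n(1-\delta_n)^{b-1}>0$. Together with
Lemma~\ref{lem:nospan}, this proves $p_c=\inf\cS$.

If $p_c\notin\cS$, Lemma~\ref{lem:nospan} gives case (III). \emph{From now on we
assume $p_c\in\cS$} and write $M=M(p_c)$. Then $\rho(M)=1$, since otherwise
$u=0$ would still attract the flow slightly below $p_c$.

\section{Scaling near the Transition\label{sec:scaling}}

\subsection{Loss of Mass per Generation}

Call a defect $\sigma$ \emph{pendant} if, in some $\Gamma_L$ with all bonds
closed, one copy of $\sigma$ among intact slots can detach another slot. Call it
\emph{persistent} if column $\sigma$ of $M^n$ does not tend to zero. Let $d_n$
and $t_n$ be the weights that $u_n$ gives to pendant and to persistent defects.
The next lemma is the reason why exponents above two cannot occur.

\begin{lemma}\label{lem:pair}
If $\sigma$ is persistent, then in some $\Gamma_L$ with all bonds closed, two
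copies of $\sigma$ can detach a third slot.
\end{lemma}

\begin{proof}
Count the slots of $\Gamma_L$ at which a single $\sigma$ separates the end-sites
when the bonds are closed. Their number is at least $[\one M(p_c/2)^L]_\sigma$,
which is unbounded by Eq.~\eqref{eq:growth}. For such a slot $j$, let $X_j$ be
the resulting cluster of the first end-site. It splits no slot other than $j$,
and it meets slot $j$ in a union of parts of $\sigma$.

For suitable $L$, three of these clusters, say $X_1,X_2,X_3$, contain the same
end-sites. Let $X$ be the set of sites that lie in at least two of them. It
contains some but not all end-sites, so by (H1) it splits a slot $g$. Choose
distinct $i,j\in\{1,2,3\}$, both different from $g$. Neither $X_i$ nor $X_j$
splits $g$. If both contained $g$, or both missed it, $X$ would not split $g$.
Hence $g$ lies in the symmetric difference of $X_i$ and $X_j$. This set contains
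no end-site, and it is a union of clusters when slots $i$ and $j$ are both in
state $\sigma$.
\end{proof}

We replace $\Gamma$ once more by a suitable $\Gamma_L$. Then the detachments by
one pendant defect or two equal persistent defects occur in $\Gamma$ itself. We
can also arrange that $1$ is the only eigenvalue of $M$ on the unit circle,
since such eigenvalues are roots of unity. Consequently,
\begin{equation}
h_{n,n+1}\le1-c\,(d_n+t_n^2).
\label{eq:lossLower}
\end{equation}
On the nonpersistent defects, $M$ is a contraction in a suitable norm. That part
of $u_n$ is fed only by terms of order $t_n+\delta_n^2+\epsilon\delta_n$. At
$p_c$ and slightly below it, respectively, we obtain
\begin{equation}
\sum_n\delta_n^2\le C+C\sum_nt_n^2,\qquad\delta_\infty\le Ct_\infty .
\label{eq:t}
\end{equation}

For a matching upper bound on the loss, we sort the live states of the chain.
Class 0 is the state $*$. Class 1 contains the other states from which death is
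impossible as long as all siblings of the ancestors are intact. Class 2 contains
the rest.

\begin{lemma}\label{lem:chain}
Suppose that $\delta_m\le\min(e_m,1-c)$ and $d_m\le e_m^2$, where $e_m$ is
constant or proportional to $1/(m+1)$. Start the chain at level $j$ in class
$i$. For some $\gamma<1$, the probability $a_m$ of class 1 or 2 at level $m$
and the probability $D_m$ of death in the next step satisfy
\begin{align}
a_m&\le Ce_m+a_j\gamma^{m-j},\nonumber\\
D_m&\le Ce_m^2+Ce_j^{2-i}\gamma^{m-j}.
\end{align}
\end{lemma}

\begin{proof}
With probability at least $1-\gamma_0>0$, the siblings are intact and the new
bonds are open. By the healing property, the chain then moves to $*$ or dies.
Leaving $*$ requires a defective sibling. So does a step from class 1 to class 2
or to death. A step from $*$ to class 2 or to death requires two defective
siblings or a pendant one. With $a'_m$ the probability of class 2,
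\begin{align*}
a_{m+1}&\le\gamma_0a_m+C\delta_m,\\
a'_{m+1}&\le\gamma_0a'_m+C(\delta_ma_m+d_m+\delta_m^2),\\
D_m&\le a'_m+C(\delta_ma_m+d_m+\delta_m^2).
\end{align*}
Iteration gives the claim for any $\gamma\in(\gamma_0,1)$.
\end{proof}

Apply the lemma to the constant matrix $Q=Q(u_\infty,p)$, with
$e^2=d_\infty+\delta_\infty^2$. For $m=\lfloor c/e^2\rfloor$ it gives
$\rho(Q)^m\ge(Q^m)_{**}\ge1/2$. Combining this with Eqs.~\eqref{eq:Psi},
\eqref{eq:lossLower}, and~\eqref{eq:t}, we find
\begin{equation}
1-\Psi(p)\asymp d_\infty+\delta_\infty^2,\qquad p\nearrow p_c .
\label{eq:loss}
\end{equation}
Thus the first-order loss vanishes if and only if pendant defects carry a
vanishing fraction of $\delta_\infty$. Within our class, this supplies a
necessary and sufficient condition of the kind sought in Ref.~\cite{Nogawa}.

\subsection{Fixed Point Analysis\label{sub:flow}}

\begin{lemma}\label{lem:flow}
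One of the following holds.

($\alpha$) At $p_c$, $\sum_n(d_n+\delta_n^2)=\infty$. Slightly below $p_c$,
$d_\infty+\delta_\infty^2\ge c\epsilon$.

($\beta$) At $p_c$, $\delta_n\asymp1/n$ and $d_n=O(n^{-2})$. Slightly below
$p_c$, $\delta_\infty\asymp\epsilon$ and $d_\infty=O(\epsilon^2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: lower bounds.} Let $\ell\in\cK$ be nonzero with $\ell M=\ell$. For
$p\le p_c$ near $p_c$ and large $n$, Eqs.~\eqref{eq:russo} and~\eqref{eq:bonf}
give $\ell u_{n+1}\ge(1+c\epsilon)\ell u_n-C(\ell u_n)^2$. Since $\ell u_n$ is
positive and converges,
\begin{equation}
\ell u_n(p_c)\ge c/n,\qquad\ell u_\infty(p)\ge c\epsilon .
\label{eq:lower}
\end{equation}

\emph{Step 2: Jordan blocks.} Suppose that $M^n$ is unbounded. For some integer
$j\ge1$, $n^{-j}\one M^n$ then tends to a nonzero $\ell\in\cK$. It satisfies
$\ell M=\ell$ and $\ell=w(M-I)$ for some row vector $w$. Thus
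\[
wu_{n+1}-wu_n=\ell u_n+O(\delta_n^2+\epsilon\delta_n).
\]
Summing at $p_c$ and using Eq.~\eqref{eq:lower} gives $\sum\delta_n^2=\infty$.
At the fixed point we get
$c\epsilon\le C(\delta_\infty^2+\epsilon\delta_\infty)$. Since
$\delta_\infty\to0$, ($\alpha$) holds.

\emph{Step 3: marginal coordinates.} Otherwise $M^n$ converges to a nonnegative
projection $\Pi$. Such a matrix has the form $\Pi=\sum_ir_i\ell_i$, with
nonnegative columns $r_i$ and rows $\ell_i$ such that $\ell_ir_i=1$ and
$\ell_ir_j=0$ for $i\ne j$~\cite{Flor}. Appendix~\ref{app:marginal} shows that
every $\ell_i$ lies in $\cK$. Define
\begin{gather*}
x_i=\ell_iu,\qquad r(x)=\sum_ix_ir_i,\qquad y=u-r(x),\\
V_i(x)=\ell_iB_{p_c}(r(x)).
\end{gather*}
The function $\ell_iF_{p_c}(r(x))=x_i+V_i(x)+O(|x|^3)$ is nondecreasing in each
$x_j$. Hence $\partial_jV_i\ge0$ for $j\ne i$ and $x\ge0$. The quadratic field
$V$ is thus \emph{cooperative}, and we can use the comparison methods of that
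theory~\cite{Smith}. In particular, $x\mapsto x+V(x)$ preserves order for small
$x\ge0$, and $V_i(x)\ge-Cx_i^2$.

In a suitable norm on the kernel of $\Pi$, with $\gamma<1$,
\begin{equation}
\|y_{n+1}\|\le\gamma\|y_n\|+C(\delta_n^2+\epsilon\delta_n).
\label{eq:y}
\end{equation}
At $p_c$, Eq.~\eqref{eq:bonf} gives $|x_{n+1}|\ge|x_n|(1-C|x_n|)$. As
$\delta_n\le C(|x_n|+|y_n|)$, the ratio $\|y_n\|/|x_n|^2$ stays bounded. For the
rest of the proof, $u$ is either $u_n(p_c)$ with $n$ large or $u_\infty(p)$ with
$p$ slightly below $p_c$. By Eqs.~\eqref{eq:lower} and~\eqref{eq:y}, in both
cases
\begin{equation}
x>0,\quad\epsilon\le C\delta,\quad|y|\le C\delta^2,\quad\delta\asymp|x|.
\label{eq:slave}
\end{equation}

\emph{Step 4: an alternative for $V$.} Fix $\eta>0$ so that $z+\eta V(z)\ge0$ on
the unit simplex. Add $\zeta>0$ to each component and normalize. By Brouwer's
theorem this map has a fixed point $z>0$, for which
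$\eta V_i(z)+\zeta=\mu z_i$ with some real $\mu$. If $\mu\le0$ for some $\zeta$,
then $V(z)<0$. If not, letting $\zeta\to0$ gives a nonzero $z\ge0$ with
$V(z)\ge0$.

\emph{Step 5: the case $V(z)\ge0$.} Put $Y(u)=\min_{z_i>0}x_i/z_i$. We claim
that
\begin{equation}
Y(F_p(u))\ge Y(u)\,(1+c\epsilon-C\delta^2).
\label{eq:Y}
\end{equation}
For $Y\le\delta^2$ this follows from Eqs.~\eqref{eq:russo} and~\eqref{eq:bonf}.
For $Y>\delta^2$, let
\[
u'=u-\sum_i\max(x_i-Yz_i-C_1\delta^2,0)\,r_i .
\]
If $C_1$ is large, the bound on $y$ gives $0\le u'\le u$. Also
$\ell_iu'\ge Yz_i$ and $u'=Yr(z)+O(\delta^2)$. By monotonicity,
\begin{align*}
\ell_iF_p(u)\ge\ell_iF_p(u')&\ge(1+c\epsilon)Yz_i+Y^2V_i(z)\\
&\quad-C(Y\delta^2+\epsilon Y^2+Y^3).
\end{align*}
The error is $O(Y\delta^2)$, which proves Eq.~\eqref{eq:Y}. At $p_c$ we have
$0<Y(u_n)\to0$, so $\sum\delta_n^2=\infty$. At the fixed point,
Eq.~\eqref{eq:Y} gives $\delta_\infty^2\ge c\epsilon$. Again ($\alpha$) holds.

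\emph{Step 6: the case $V(z)<0$.} The field $x+V(x)$ is positive at small
multiples of $z$ and negative at large ones. For small $\eta$, the map
$x\mapsto x+\eta[x+V(x)]$ preserves order on the box between two such multiples
and sends it into itself. Taking a fixed point, we may assume $z>0$ and
$V(z)=-z$. By Eq.~\eqref{eq:slave}, one RG step sends $x$ to
$x+V(x)+O(\delta^3+\epsilon\delta)$. Hence $X=\max_ix_i/z_i$ obeys
\begin{equation}
X(F_p(u))\le X-X^2+C(X^3+\epsilon X).
\label{eq:X}
\end{equation}
This gives $\limsup nX(u_n)\le1$ at $p_c$ and $X(u_\infty)\le C\epsilon$ below
it. With Eq.~\eqref{eq:lower}, $\delta_n\asymp1/n$ and
$\delta_\infty\asymp\epsilon$. If some $r_i$ gives weight to a pendant defect,
then $d+C\delta^2\ge cx_i$, and Eq.~\eqref{eq:lower} yields ($\alpha$). If none
does, then $d\le|y|\le C\delta^2$, and ($\beta$) holds.
\end{proof}

\subsection{Classification of the Transitions}

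We can now complete the proof of Theorem~\ref{th:main}. Below $p_c$, the
function $1-\rho(Q(u_\infty,p))$ is semialgebraic by Lemma~\ref{lem:conv}. By
Eq.~\eqref{eq:loss} it is positive and tends to zero. Its Puiseux
expansion~\cite{BCR} gives $1-\Psi\sim A\epsilon^\theta$, with $A>0$ and a
rational $\theta>0$.

In case ($\alpha$), Eq.~\eqref{eq:loss} gives $\theta\le1$. Also
$h_{0,\infty}(p_c)=0$ by Eqs.~\eqref{eq:h}, \eqref{eq:lossLower},
and~\eqref{eq:t}. This is case (II). In case ($\beta$), Eq.~\eqref{eq:loss}
gives $\theta=2$. At $p_c$, Lemma~\ref{lem:chain} gives
$h_{j,\infty}\ge1-C/j>0$ for large $j$. The chain is in state $*$ at level $j$
with positive probability, so $h_{0,\infty}>0$. This is case (I).
\hfill$\square$

All three cases occur. MK1 is in case (I)~\cite{BSZ}. The diamond lattice
without small-world bonds, for which $\delta_n(p_c)$ is constant, is in case
(III). Attaching a dangling slot to MK1, as in Ref.~\cite{Nogawa}, leaves the
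flow unchanged and makes the defect pendant, so $\theta=1$.

Smaller exponents are also possible. For $m\ge2$, replace the small-world bond
of MK1 by a path of $m$ bonds, and join each inner site of that path to the
right end-site by a slot. The recursion becomes
\[
F_p(\delta)=q(2\delta-\delta^2)\sum_{i=0}^{m-1}(p\delta)^i ,
\]
and $F_{1/2}(\delta)=\delta[1-(\delta/2)^m]$. Thus $p_c=1/2$ and
$\delta_\infty\asymp\epsilon^{1/m}$. The defect is pendant, so $\theta=1/m$.

\section{Application to the Hanoi Networks\label{sec:Hanoi}}

Both Hanoi generators have sites $1,\dots,5$, slots $(1,2,3)$ and $(3,4,5)$, and
end-sites $(1,3,5)$. The bonds are $\{2,4\}$ and $\{1,5\}$ for HN5, and
$\{1,4\}$ and $\{2,5\}$ for HNNP. We take $G_0$ to be mirror symmetric.

Let $S$ be the probability of each of the two defects that separate just one
outer end-site from the other two. Let $U$ be that of the defect that separates
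just the middle one, and $\cN$ that of the shattered state. With bonds closed,
two copies of the $U$ defect give an intact block, while two copies of any other
defect give a shattered one. Some slots of $\Gamma_3$ contain no end-site, so
(H2) holds.

\subsection{Critical Point}

The state recursions of Ref.~\cite{BCZ} are short in the variables $E=2S+\cN$,
$Z=S+\cN$, and $W=U+\cN$. These are the probabilities that the outer end-sites
are separated, that a given outer end-site is isolated, and that the middle one
is isolated. For HN5,
\begin{gather}
Z'=q[Z+S(q+pW)],\nonumber\\
W'=E^2-2pS^2,\qquad\cN'=q(E^2-3pS^2),\label{eq:HN5}
\end{gather}
and for HNNP,
\begin{gather}
Z'=(Z+qS)(q+pW),\nonumber\\
W'=(E-pS)^2,\qquad\cN'=(E-2pS)^2.\label{eq:HNNP}
\end{gather}
In both cases $M(p)$ has the eigenvalue $q+q^2$, so $p_c\ge(3-\sqrt5)/2$. To
confirm the known equality~\cite{BCZ}, we show that $\delta_n\to0$ at this
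value, where $q^2=p$.

For HN5, a fixed point then satisfies $\cN=qSW$, that is,
$E^2(1-S)=pS^2(3-2S)$. Since $E\ge2S$, $S\le1/2$, and $3p<2$, only the intact
solution exists. The flow from the shattered state decreases to a fixed point
and dominates $u_n$. Hence $\delta_n\to0$.

For HNNP, write $\cN=a^2$ at a fixed point. Then $S=a(1-a)/(2q)$, $W=w^2$ with
$w=a+pS$, and $pw(1-w^2)=qS$. For $0<a<1$ and $\kappa=p/(2q)$, the last equation
reads
\begin{equation}
2p\,[1+\kappa(1-a)]\,(1-\kappa a)\,(1+w)=1 .
\label{eq:FP}
\end{equation}
When $q^2=p$, the left side is at least $(1-q^3a)(1-qa/2)(1+a)$. This function
is log-concave, equals $1$ at $a=0$, and exceeds $1$ at $a=1$. So only the
intact and shattered fixed points exist.

Now take the law with $S=t$, $U=2t/3$, and all remaining weight shattered. It
has $S'=U+pS+O(t^2)$ and $U'=2pS+O(t^2)$. Since $p>1/3$, for small $t$ every
state other than the shattered one gains weight. The flow from this law
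therefore decreases to the intact fixed point, and it dominates $u_n$.

\subsection{Amplitude of the Quadratic Correction}

In the coefficients below, $q=(\sqrt5-1)/2$. Expanding Eqs.~\eqref{eq:HN5}
and~\eqref{eq:HNNP} at the fixed point gives $\sqrt5\,\epsilon S\sim q^2\cN$,
and hence
\begin{equation}
S_{\rm HN5}\sim\frac{\sqrt5\,\epsilon}{q^3(1+3q)},\qquad
S_{\rm HNNP}\sim\frac{\sqrt5\,\epsilon}{4q^4}.
\end{equation}
Let $\nu$ be a left Perron vector of $Q$ with total weight one. Then $1-\rho(Q)$
is the probability of death in one step from $\nu$. By the healing property,
$\nu$ has weight $1-O(S)$ on $*$. States with an isolated middle end-site have
weight $O(S^2)$, because they require defects in both halves.

Among the $S$ defects, let $\nu_1$ be the weight with the single end-site marked
and $\nu_2$ the weight with the pair marked. Such a defect survives next to an
intact sibling with probability $q$ if its single end-site is site 1 or 5. It
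survives with probability $q^2$ if that end-site is site 3, and then the two
kinds of mark are exchanged. From $*$, a defective sibling produces a marked
pair with probability $(q+q^2)S=S$. Up to $O(S^2)$,
\[
\nu_1=\tfrac12(q\nu_1+q^2\nu_2),\qquad
\nu_2=S+\tfrac12(q^2\nu_1+q\nu_2).
\]
Thus $\nu_1\sim(7-\sqrt5)S/11$ and $\nu_2\sim(15+\sqrt5)S/11$.

Death is possible only when the middle end-site alone is marked, and it then has
probability $q+O(S)$. To reach such a state at leading order, the mark must
contain site 3, which has probability $1/2$. The sibling must have one of the
two $S$ defects, and the bonds leading from the marked cluster to site 1 or 5
must be closed. Summing over the two defects gives
\begin{equation}
1-\rho(Q)\sim\tfrac12\,qS\,(\alpha_1\nu_1+\alpha_2\nu_2).
\label{eq:amp}
\end{equation}
Here $\alpha_1=1+q$ for both networks, $\alpha_2=q+1$ for HN5, and
$\alpha_2=q+q^2=1$ for HNNP. The right side equals $S^2$ for HN5 and
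$(1+3\sqrt5)S^2/11$ for HNNP. Both networks are therefore in case (I), with
\begin{align}
A_{\rm HN5}&=\frac{5(267+119\sqrt5)}{242\ln2}\approx\frac{11.01}{\ln2},\\
A_{\rm HNNP}&=\frac{5(181+81\sqrt5)}{176\ln2}\approx\frac{10.29}{\ln2}.
\end{align}

The values in Ref.~\cite{SB} are about $14.02/\ln2$ and $11.88/\ln2$. The
recursions there assign the same two-variable generating function to both
mirror-image defects, which amounts to setting $\nu_1=\nu_2=S$. With that
substitution, Eq.~\eqref{eq:amp} reproduces their HNNP value exactly. The
substitution has no effect for HN5, and we have not located the origin of that
difference.

\subsection{Exact Exponent below the Branch Point of HNNP}

Let $p_l$ be the smallest $p$ at which HNNP has a fixed point that is neither
intact nor shattered. Its value is $p_l\approx0.3194$~\cite{BCZ}. Hasegawa and
Nogawa~\cite{HN} showed that the mean number of sites joined to the end-sites by
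small-world bonds alone grows as $\lambda^n$, with $\lambda=(1+\sqrt{1+8p})/2$.
This bounds $\Psi$ from below, and they conjectured that the bound is exact for
$p<p_l$.

To prove this, take the law with $S=t$ and $U=\cN=0$. For $p<p_c$ and small $t$,
it lies below both $u_0$ and its own image. Its flow increases to a fixed point
that is not intact, and for $p<p_l$ this must be the shattered one. Hence $u_n$
tends to the shattered law as well. There, $2^n\|Q^n\|$ is the mean number of
slots of $\Gamma_n$ reached by small-world bonds alone. Each site lies in one or
two slots, so $2\rho(Q)=\lambda$. Equation~\eqref{eq:Psi} gives
\begin{equation}
\Psi_{\rm HNNP}(p)=\log_2\frac{1+\sqrt{1+8p}}{2},\qquad0<p<p_l .
\end{equation}

\section{Conclusions\label{sec:conclusions}}

Under (H1) and (H2), the quadratic law of Ref.~\cite{SB} characterizes the
discontinuous transitions of bond percolation with $0<p_c<1$. Two marginal
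defects always suffice to detach a block, so $\Psi$ cannot approach unity faster
than quadratically. Every degeneracy of the flow makes the total loss at $p_c$
infinite and removes the jump.

The hypotheses mark the limits of this statement. Random polygons with a
power-law size distribution can have a jump with $1<\theta<2$~\cite{KZB}, so a
bound on the size of the generator is needed. Our theorems also do not cover
site percolation with $p_c=1$, for which Ref.~\cite{SB} reports a cubic
correction. It remains open whether they extend to networks whose end-sites stay
separated in the percolating phase, such as one of the examples in
Ref.~\cite{Nogawa}.

\appendix

\section{From End-Site Clusters to the Largest Cluster\label{app:largest}}

We prove Lemma~\ref{lem:largest}.

(a) The inequality $\langle\sroot_{n+1}\rangle\le b\langle\sroot_n\rangle+v$
says that $P_n$ decreases with $n$. Its limit is upper semicontinuous and
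nondecreasing in $p$, hence right-continuous. Every site lies in a block of
level 0. A block of level 1 that is not detached and has all bonds open
contributes its $v$ inner sites to $\sroot_n$. Therefore
\begin{equation}
c\,b^nh_{0,n}\le\langle\sroot_n\rangle\le k\,b^nh_{0,n},
\label{eq:root}
\end{equation}
which gives the criterion for $P>0$.

Let $\mathcal W_m$ be the set of sites that are, or are connected to, end-sites
of blocks of level $m$. By the law of large numbers, $|\mathcal W_m|/N\to P_m$.
The nonnegative variable $(|\mathcal W_m|-\sroot_n)/N$ has limiting mean
$P_m-P$. A cluster without an end-site of $G_n$ lies inside one block of level
$m$ or inside $\mathcal W_m$. Its size is thus at most
$N_m+|\mathcal W_m|-\sroot_n$. Letting $n\to\infty$ and then $m\to\infty$ proves
the two remaining claims.

(b) Let $J_n$ count the blocks of level 0 that are not detached in $G_n$. We
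show by induction on $l$ that $\langle J_n^l\rangle\le C_l\lambda^{ln}$. The
case $l=1$ is the hypothesis. For $l\ge2$, sort the $l$-tuples by the smallest
block that contains them. If its level is $j\ge1$, the tuple is spread over at
least two independent sub-blocks, so only lower moments of $J_{j-1}$ appear. The
block itself must not be detached, which is independent of its interior. Hence
\[
\langle J_n^l\rangle\le C\sum_{j=0}^nb^{n-j}h_{j,n}\lambda^{lj}
\le C_l\lambda^{ln}.
\]

A cluster that contains an end-site has at most $kJ_n$ sites. For any other
cluster, take the smallest block whose interior contains it. Each site of the
cluster is connected, within a sub-block, to an end-site of that sub-block. Thus
$\smax\le kb\max J$, where the maximum is over all blocks, each considered on
its own. Choosing $l$ with $\lambda^l>b$, we obtain
\[
\langle\smax\rangle^l\le C\sum_{j=0}^nb^{n-j}\lambda^{lj}\le C'\lambda^{ln}.
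\]

(c) Put $Q=Q(u_\infty,p)$. Some slot of $\Gamma_n$ contains an end-site, so
$b\rho(Q)\ge1$. Since $Q(u_n,p)\to Q$, Eq.~\eqref{eq:h} shows that (b) applies
for every $\lambda>b\rho(Q)$. Conversely, given $\eta>0$, there is a $j$ such
that $Q(u_m,p)\ge(1-\eta)Q$ entrywise for $m\ge j$. Then
$h_{0,n}\ge c\,h_{j,n}\ge c[(1-\eta)\rho(Q)]^{n-j}$. Equation~\eqref{eq:root}
and $\smax\ge\sroot_n/k$ give the lower bound.\hfill$\square$

\section{Structure of the Marginal Defects\label{app:marginal}}

We show that $\ell_i\in\cK$ in Step 3 of Sec.~\ref{sub:flow}. We first claim
that each $r_i$ is supported on defects with two parts. Let $\kappa$ be the
largest number of parts in its support, and suppose that $\kappa\ge3$.

Place a single defect $\sigma$, with weight $r_i(\sigma)$, in any one slot of
$\Gamma_n$, and let the bonds be random. Since $M^nr_i=r_i$, the configurations
with a defective output have total weight $|r_i|$. Those whose output has
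$\kappa$ parts have a positive weight independent of $n$. By (H1), when a
generator has only one defective slot, every cluster meets that slot. The number
of parts thus cannot increase from one level to the next. In the latter
configurations, it equals $\kappa$ for every ancestor of the defect.

Fix a level $1\le m\le n$. Open the bonds added at that ancestor one at a time,
until its state first has $\kappa-1$ parts. The healing property ensures that
this happens. Only the last bond changes the state, so the final output still
has at least $\kappa-1\ge2$ parts. This map is boundedly many-to-one and changes
weights by a bounded factor. Its images for different $m$ are disjoint, since
$m$ is the first level with fewer than $\kappa$ parts. Hence $|r_i|\ge cn$ for
all $n$, a contradiction.

Now choose $\sigma_i$ with $\ell_i(\sigma_i)r_i(\sigma_i)>0$. Then
$r_j(\sigma_i)=0$ for $j\ne i$. Let $\chi$ be the indicator of the down-set
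generated by $\sigma_i$, which contains no other defect with two parts. We get
$r_i(\sigma_i)\ell_i=\chi\Pi=\lim_n\chi M^n\in\cK$.\hfill$\square$

\section{Behavior at and above the Jump\label{app:above}}

We prove Theorem~\ref{th:above}. Case (I) arises only at the end of Step 6 in
Sec.~\ref{sub:flow}. Thus $V(z)=-z$ for some $z>0$, no $r_i$ gives weight to a
pendant defect, and $\delta_n(p_c)\asymp1/n$. The pendant defects form a
down-set, so $\delta_m\le C/m$ and $d_m\le C/m^2$ for all $p\ge p_c$.

\subsection{Cluster Sizes at the Transition}

Choose uniformly a block of level $j$ and one of the $v$ inner sites of its
generator. Let $g_{j,n}$ be the probability that this site is connected to an
end-site of $G_n$. Then
\begin{equation}
P_n=b^{-n}+(b-1)\sum_{j=1}^nb^{-j}g_{j,n}.
\label{eq:g}
\end{equation}
From level $j$ on, the cluster of the site follows the marked chain.
Lemma~\ref{lem:chain} gives $g_{j,n}-g_{j,\infty}\le C/n+C\gamma^{n-j}$.
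Uniformly for $p\ge p_c$ near $p_c$, therefore,
\begin{equation}
0\le P_n-P_\infty\le C/n .
\label{eq:tail}
\end{equation}

At $p_c$, with high probability, the largest cluster contains all end-sites. Any
other cluster of more than $N_m$ sites lies in $\mathcal W_m$. Such clusters
hold a limiting fraction of at most $P_m-P_\infty\le C/m$ of the sites.
Conversely, a large block of level $m$ is intact, with
$\sroot_m\ge P_\infty N_m/2$, with probability close to one. Independently, it
is detached with limiting probability $1-h_{m,\infty}$. This is at least $c/m$
by Eq.~\eqref{eq:lossLower}, because $t_n\ge c\,\ell_1u_n\ge c'/n$. Taking
$m\asymp\ln s$ gives the order $1/\ln s$.

\subsection{Derivative of the Flow}

Let $p=p_c+\epsilon$, and restrict to $m\epsilon\le\eta$ for a small constant
$\eta$. Equation~\eqref{eq:y} gives $|y_m|\le C/m^2$. Hence
$Y_m=\min_ix_{m,i}/z_i$ satisfies
\begin{equation}
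Y_{m+1}\ge Y_m-Y_m^2-C(m^{-3}+\epsilon/m).
\label{eq:Ywin}
\end{equation}
At $p_c$, this and Eq.~\eqref{eq:lower} give $\liminf mY_m\ge1$. For a small
$\zeta>0$, we can choose $m_0$ large and then $\eta$ small so that
\begin{equation}
(1-\zeta)z\le m\,x_m\le(1+\zeta)z,\qquad m_0\le m\le\eta/\epsilon .
\label{eq:window}
\end{equation}
The upper bound follows from Eq.~\eqref{eq:X} and monotonicity in $p$. The lower
bound holds at $m_0$ by continuity. It propagates through Eq.~\eqref{eq:Ywin}
once $\zeta(1-\zeta)\ge C(\eta+1/m_0)$.

Let a dot denote $-\partial_p$, so that $\dot x_m\ge0$. Differentiating the
recursion gives, for $m\ge m_0$ and some $\gamma<1$,
\begin{align}
\dot x_{m+1}&=[I+DV(x_m)]\dot x_m+f_m\nonumber\\
&\quad+O\big([(\eta+m^{-1})|\dot x_m|+|\dot y_m|]/m\big),\label{eq:xdot}\\
\|\dot y_{m+1}\|&\le\gamma\|\dot y_m\|+C(1+|\dot x_m|)/m .\label{eq:ydot}
\end{align}
Here $f_{m,i}=-\ell_i(\partial_pF_p)(u_m)\asymp1/m$ by Eq.~\eqref{eq:russo}.

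The matrix $I+DV(x_m)$ is nonnegative, and $DV(z)z=-2z$. Use the norm
$\|\dot x\|=\max_i|\dot x_i|/z_i$. By Eq.~\eqref{eq:window}, the matrix has norm
at most $1-3/(2m)$ when $\zeta$ is small. Therefore
\[
\|\dot x_{m+1}\|\le(1-1/m)\|\dot x_m\|+C_2(1+\|\dot y_m\|)/m .
\]
For large $m_0$ and any large $H$, this inequality and Eq.~\eqref{eq:ydot}
preserve the bounds $\|\dot x_m\|\le H$ and $\|\dot y_m\|\le H/(2C_2)$. So
$\dot u_m$ is bounded, and Eq.~\eqref{eq:ydot} gives $\dot y_m=O(1/m)$. After
decreasing $\eta$, Eq.~\eqref{eq:xdot} also gives
$\dot x_{m+1,i}\ge(1-C/m)\dot x_{m,i}+c/m$ for large $m$. We conclude that
\begin{equation}
\dot x_{m,i}\asymp1,\qquad|\dot y_m|\le C/m
\label{eq:dots}
\end{equation}
for all large $m\le\eta/\epsilon$.

\subsection{Slope of the Order Parameter}

We show that $\partial_pP_n\asymp\ln n$ for large $n\le\eta/\epsilon$. Include
death as an absorbing state, and let $Q_m$ be the transition matrix at level
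$m$. Let $\nu_m$ be the law of the chain that defines $g_{j,n}$. Let $K_m$ be
the vector of probabilities of being dead at level $n$, starting from level $m$.
Then
\begin{equation}
\partial_pg_{j,n}=O(1)+\sum_{m=j}^{n-1}\nu_m\dot Q_mK_{m+1}.
\label{eq:sum}
\end{equation}

For the upper bound, the entries of $\dot Q_m$ are bounded. By
Lemma~\ref{lem:chain}, steps from classes 1 and 2 contribute at most
$C/m+C\gamma^{m-j}$. Steps from $*$ to classes 0 and 1 contribute $O(1/m)$,
because $K_{m+1}=O(1/m)$ there. The probability of a step from $*$ to class 2 or
to death is a polynomial. Each of its monomials contains a pendant coordinate of
$u_m$ or at least two factors from $u_m$. The pendant coordinates of $u_m$ are
those of $y_m$, so its derivative is $O(1/m)$ by Eq.~\eqref{eq:dots}. Summing
over $m$ and using Eq.~\eqref{eq:g} gives $\partial_pP_n\le C\ln n$.

For the lower bound, every $g_{j,n}$ increases with $p$, so it suffices to take
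$j=1$. By the product rule, term $m$ of Eq.~\eqref{eq:sum} is a sum of
contributions from the individual bonds and siblings at that level. Each is
nonnegative, also after conditioning on all the others. We keep just one.

The defect $\sigma_1$ of Appendix~\ref{app:marginal} is persistent and not
pendant. Let two copies of it, in slots $i$ and $i'$, detach slot $g$. Consider
the event that the chain is in state $*$, its block occupies slot $g$, the new
bonds are closed, slot $i$ is in state $\sigma_1$, and the remaining siblings
other than $i'$ are intact. Lemma~\ref{lem:chain} gives $\nu_m(*)\ge c$, and
$u_m(\sigma_1)\ge c/m$. So this event has probability at least $c'/m$.

On this event, let $\varphi(\tau)$ be the survival probability when slot $i'$ is
in state $\tau$. It vanishes at $\sigma_1$. It is at least $1-C/m\ge1/2$ at the
intact state, because $\sigma_1$ is not pendant. For $0\le t<1/2$, the set
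$D_t=\{\tau:\varphi(\tau)\le t\}$ is thus a down-set containing $\sigma_1$, and
$\dot u_m(D_t)\ge c$ by Eq.~\eqref{eq:dots}. The conditional contribution of
slot $i'$ is at least $\int_0^{1/2}\dot u_m(D_t)\,dt\ge c/2$. Hence term $m$ is
at least $c/m$ for large $m$, and $\partial_pP_n\ge c\ln n$.

Finally, take $n=\lfloor\eta/\epsilon\rfloor$ and integrate from $p_c$ to $p$.
This gives $P_n(p)-P_n(p_c)\asymp\epsilon\ln(1/\epsilon)$. By
Eq.~\eqref{eq:tail}, replacing $P_n$ by $P_\infty$ changes the difference by
$O(\epsilon)$, which proves Eq.~\eqref{eq:log}.\hfill$\square$

\end{document}
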